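\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\B}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}

\title{A Short Proof of the Nonexistence of Vortices\\ for Rotating Two-Component Focusing Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of a planar two-component Bose gas with attractive interactions $a_1,a_2,\B>0$ in the trap $V(x)=x_1^2+\Lambda^2x_2^2$, rotating at a velocity $0<\Om<2$. Gao, Guo, Li and Luo proved that, as $\B$ approaches the collapse threshold $\B^*$, ground states have no vortices if $\Lambda=1$, and none in a disc of radius $C(\B^*-\B)^{-1/12}$ if $\Lambda>1$. We give a short proof which uses no linearized operator and no refined expansion. An algebraic identity reduces the problem exactly to one component. For $\Lambda>1$, a single barrier function then suffices. For $\Lambda=1$, we bound the energy from below by a functional which is strictly convex when the density is written as a function of the enclosed mass. This gives uniqueness and the absence of vortices in the whole range $\max\{a_1,a_2\}<\B<\B^*$, which is optimal.
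\end{abstract}

\tableofcontents

\section{Introduction}

Two species of bosons in a common rotating trap are described by the Gross--Pitaevskii system
\begin{equation}\label{system}
-\Delta u_j+V(x)u_j+i\,\Om\,x^\perp\cdot\nabla u_j=\mu u_j+a_j|u_j|^2u_j+\B|u_k|^2u_j\ \ \hbox{in }\R^2,\qquad \{j,k\}=\{1,2\},
\end{equation}
where $x^\perp=(-x_2,x_1)$ and $\mu\in\R$. We take $a_1,a_2,\B>0$, so that all interactions are attractive, and we assume throughout that
\begin{equation}\label{trap}
V(x)=x_1^2+\Lambda^2x_2^2,\qquad \Lambda\ge1,\qquad 0<\Om<2 .
\end{equation}
Let $\h:=\{u\in H^1(\R^2,\C):\ |x|u\in L^2(\R^2)\}$. Ground states of \eqref{system} are the minimizers of
\begin{equation}\label{problem}
e(\Om,a_1,a_2,\B):=\inf\big\{F(u_1,u_2):\ u_1,u_2\in\h,\ \|u_1\|_2^2+\|u_2\|_2^2=1\big\},
\end{equation}
where, with integrals taken over $\R^2$ unless stated otherwise,
\[
F(u_1,u_2):=\sum_{j=1}^2\int\Big(|\nabla u_j|^2+V|u_j|^2-\Om\,x^\perp\cdot\im(\bar u_j\nabla u_j)-\frac{a_j}{2}|u_j|^4\Big)-\B\int|u_1|^2|u_2|^2 .
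\]
A vortex is in particular a zero of $u_1$ or $u_2$, and we shall exclude all zeros. Let $w$ be the unique positive radial solution in $H^1(\R^2)$ of $-\Delta w+w=w^3$, see \cite{GNN,K}. The critical interaction strengths are
\begin{equation}\label{critical}
a^*:=\|w\|_2^2,\qquad \B^*:=a^*+\sqrt{(a^*-a_1)(a^*-a_2)}\quad\hbox{for }0<a_1,a_2<a^* .
\end{equation}

In the absence of rotation, the collapse of a one-component gas as its interaction strength $a$ tends to $a^*$ was described in \cite{GS}. Uniqueness near collapse was proved in \cite{GLW} for one component and in \cite{GLWZ} for two. For one component and $V=|x|^2$, Bai \cite{Bai} recently obtained uniqueness for every $0<a<a^*$, by showing that the mass is strictly monotone along the nondegenerate branch of positive solutions.

With rotation, the one-component collapse was studied in \cite{LNR,GLY}. For $a$ near $a^*$, Guo, Luo and Yang \cite{GLY} excluded vortices in the radial trap, and Guo \cite{Guo} excluded them from a disc of radius $C(a^*-a)^{-1/12}$ in anisotropic traps. Gao, Guo, Li and Luo \cite{GGLL} then established both statements for \eqref{problem}. All three works on vortices rely on the nondegeneracy of a limiting problem. In \cite{GGLL}, the solutions are expanded to high order, and the expansion is fed into Pohozaev identities to obtain local uniqueness.

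The purpose of this paper is to prove the main theorem of \cite{GGLL} directly. None of the results just mentioned is used. The only outside inputs are the classical facts collected in Section 2.

\subsection{Main results}

\begin{thm}\label{main}
Assume \eqref{trap} and fix $0<a_1,a_2<a^*$. Then \eqref{problem} has minimizers for $\max\{a_1,a_2\}<\B<\B^*$, and the following statements hold.
\begin{enumerate}
\item Let $\Lambda=1$. For every $\max\{a_1,a_2\}<\B<\B^*$ there is a positive radial function $Q$ such that the minimizers are exactly the pairs
\[
\big(\sqrt{\gam_1}\,e^{i\theta_1}Q,\ \sqrt{\gam_2}\,e^{i\theta_2}Q\big),\qquad \theta_1,\theta_2\in\R,
\]
with $\gam_1,\gam_2>0$ given by \eqref{constants} below. Thus, up to constant phases, the minimizer is real-valued, unique and free of vortices.
\item Let $\Lambda>1$. There are $C>0$ and $\B_0<\B^*$, depending only on $\Lambda,\Om,a_1,a_2$, such that for $\B_0<\B<\B^*$ every minimizer $(u_{1\B},u_{2\B})$ satisfies
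\[
|u_{1\B}(x)|>0\quad\hbox{and}\quad|u_{2\B}(x)|>0\qquad\hbox{for }|x|\le C(\B^*-\B)^{-\frac1{12}} .
\]
\end{enumerate}
\end{thm}

We make three comments. First, since $\max\{a_1,a_2\}<a^*<\B^*$, Theorem \ref{main} contains \cite[Theorem 1.3]{GGLL}, where part (1) is proved for small $\B^*-\B$. Second, the range in part (1) cannot be extended to smaller $\B$, see Remark \ref{sharp}. Third, the refined expansions and the local uniqueness for $\Lambda>1$, which are further results of \cite{GGLL}, are neither needed nor reproved here.

\subsection{Proof strategy of Theorem \ref{main}}

The proof has three steps.

In the first step we write $F$ as an average of two one-component energies plus two squares. Each component of a minimizer is then a multiple of a one-component minimizer. The constants involved are those of the synchronized solutions in \cite{WY,GGLL}, and reductions to a scalar problem are known without rotation, see \cite{Cor}. The rotation is handled by the familiar observation that an attractive energy is concave in the density matrix.

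In the second step we treat the limit $a\nearrow a^*$. A compactness argument as in \cite{GS,LNR} shows that a rescaled minimizer $v$ tends to $w$. No recentering is needed, because magnetic translations force the center of mass to be exactly zero. If $\eps$ is the length scale, Kato's inequality and one barrier give
\[
|v-w|\le\big(o(1)+C\eps^4|x|^3\big)w\quad\hbox{in }\R^2 .
\]
A comparison with $|x|^{5/2}e^{-|x|}$ is also the last step of \cite{GGLL}, where it starts from the estimate $\|v-w\|_\infty=O(\eps^4)$ for each suitably normalized component. The point here is that no rate of convergence is required.

In the third step we take $\Lambda=1$. We use a magnetic rearrangement inequality, Lemma \ref{rearr}, which goes back to Erd\H{o}s \cite{E}; see also \cite{GJM}. Wu and Zhang \cite[Section 2]{WZ} state it in the form used here, deduce it from \cite{E}, and follow it by a correction of the radial profile in order to prove the axial symmetry of magnetopolarons. The symmetry part of our argument is an instance of the same scheme. We prove the inequality from the ordinary P\'olya--Szeg\H{o} inequality and one integration by parts, with no analysis of level sets.

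We then regard the rearranged density as a function $h(m)$ of the enclosed mass $m$. In this variable the interaction is linear, the lower bound for the kinetic energy is convex, and the trapping energy is strictly convex. One competitor, built from two minimizers, therefore gives symmetry and uniqueness together. This replaces the spectral and ODE arguments of \cite{GLY,GGLL,Bai}. Convexity along a well-chosen interpolation is the idea behind \cite{M,DYY,DV}, where other interpolations are used. We have not seen the present one applied to this energy.

Sections 2, 3 and 4 contain these three steps. Sections 3 and 4 are independent of each other. Theorem \ref{main} is deduced in Section 5.

\section{Existence of Minimizers and Reduction to One Component}

In this section we show that \eqref{problem} is a one-component problem. Put
\[
A(x):=\frac\Om2x^\perp,\qquad \nabla_A:=\nabla-iA,\qquad V_\Om:=V-|A|^2\ge\sigma|x|^2,\qquad \sigma:=1-\frac{\Om^2}4>0 ,
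\]
and define
\begin{equation}\label{scalar}
E_a(u):=\int\Big(|\nabla_Au|^2+V_\Om|u|^2-\frac a2|u|^4\Big),\qquad e(a):=\inf\big\{E_a(u):\ u\in\h,\ \|u\|_2=1\big\}.
\end{equation}
Note that $|\nabla_Au|^2+V_\Om|u|^2=|\nabla u|^2+V|u|^2-\Om\,x^\perp\cdot\im(\bar u\nabla u)$. For $\B>\max\{a_1,a_2\}$ set
\begin{equation}\label{constants}
D:=2\B-a_1-a_2,\qquad \gam_1:=\frac{\B-a_2}{D},\qquad \gam_2:=\frac{\B-a_1}{D},\qquad a(\B):=\frac{\B^2-a_1a_2}{D}.
\end{equation}
These numbers are positive, and $\gam_1+\gam_2=1$.

\begin{thm}\label{reduction}
Let $0<a_1,a_2<a^*$, $\max\{a_1,a_2\}<\B<\B^*$ and $a=a(\B)$. Then $0<a<a^*$, and $a^*-a=O(\B^*-\B)$ as $\B\nearrow\B^*$. Minimizers of \eqref{problem} exist. They are exactly the pairs $(\sqrt{\gam_1}\varphi_1,\sqrt{\gam_2}\varphi_2)$, where $\varphi_1,\varphi_2$ are minimizers of $e(a)$ with $|\varphi_1|=|\varphi_2|$.
\end{thm}

Besides interior elliptic regularity, the maximum principle and basic properties of Sobolev spaces, such as the compactness of $\h\hookrightarrow L^p(\R^2)$ for $2\le p<\infty$, we use the following classical facts.

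\begin{enumerate}
\item[(F1)] (\cite{W,K,GNN}) We have $\|\nabla w\|_2^2=\frac12\|w\|_4^4=a^*$, and
\[
\frac{a^*}2\|f\|_4^4\le\|\nabla f\|_2^2\,\|f\|_2^2\qquad\hbox{for }f\in H^1(\R^2,\C).
\]
Equality holds only for $f=c\,w(\lambda(\cdot-x_0))$ with $c\in\C$, $\lambda>0$, $x_0\in\R^2$.
\item[(F2)] (\cite{GNN}) The function $|x|^{1/2}e^{|x|}w(x)$ has a finite positive limit as $|x|\to\infty$.
\item[(F3)] (Diamagnetic and Kato inequalities, \cite{LL,Ka}) Let $\mathcal A$ be a smooth real vector field. Then $|\nabla|u||\le|(\nabla-i\mathcal A)u|$ a.e.\ for $u\in H^1_{loc}$. If $z$ is smooth and $W\ge0$ is continuous, then, in the sense of distributions,
\[
(-\Delta+1)|z|\le\big|-(\nabla-i\mathcal A)^2z+Wz+z\big| .
\]
\item[(F4)] (\cite{LL}) The symmetric decreasing rearrangement $f^*$ of $0\le f\in H^1(\R^2)$ is equimeasurable with $f$ and satisfies $\|\nabla f^*\|_2\le\|\nabla f\|_2$. If also $f\in\h$, then $\int|x|^2(f^*)^2\le\int|x|^2f^2$, with equality only if $f=f^*$.
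\end{enumerate}

\begin{lem}\label{exist}
For $0<a<a^*$, the infimum $e(a)$ is attained. Every minimizer $u$ is smooth and satisfies
\begin{equation}\label{EL}
-\nabla_A^2u+V_\Om u=\mu u+a|u|^2u,\qquad \mu=e(a)-\frac a2\int|u|^4,
\end{equation}
as well as
\begin{equation}\label{center}
\int x\,|u|^2=0 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} If $\|u\|_2=1$, then (F1) for $|u|$ and (F3) give
\begin{equation}\label{coercive}
E_a(u)\ge\Big(1-\frac a{a^*}\Big)\int|\nabla_Au|^2+\sigma\int|x|^2|u|^2\ge\frac{a^*-a}2\int|u|^4+\sigma\int|x|^2|u|^2 .
\end{equation}
Minimizing sequences are thus bounded in $\h$, and a minimizer exists by the compact embedding and weak lower semicontinuity. It solves the Euler--Lagrange equation \eqref{EL}, so it is smooth.

For $y\in\R^2$ let $u_y(x):=e^{iA(y)\cdot x}u(x-y)$. Then $|\nabla_Au_y|(x)=|\nabla_Au|(x-y)$. Put $\xi:=\int x|u|^2$. Since $V_\Om$ is a quadratic form,
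\[
0\le E_a(u_y)-E_a(u)=\int\big(V_\Om(x+y)-V_\Om(x)\big)|u|^2=V_\Om(\xi+y)-V_\Om(\xi).
\]
The choice $y=-\xi$ gives $\xi=0$. \qed

\subsection{Proof of Theorem \ref{reduction}}

From \eqref{critical} and \eqref{constants},
\[
D(a^*-a)=(a^*-a_1)(a^*-a_2)-(\B-a^*)^2=(\B^*-\B)(\B+\B^*-2a^*).
\]
The last factor is positive, because $\B^*-a^*\ge a^*-\max\{a_1,a_2\}>a^*-\B$. This proves the assertions on $a$.

Given an admissible pair, write $u_j=\sqrt{n_j}\,\varphi_j$, where $\varphi_j\in\h$, $\|\varphi_j\|_2=1$ and $n_1+n_2=1$. If $n_j=0$, any such $\varphi_j$ will do. Let $\rho_j:=|u_j|^2$. Since $a-D\gam_2^2=a_1$, $a-D\gam_1^2=a_2$ and $a+D\gam_1\gam_2=\B$, we have
\[
a_1\rho_1^2+a_2\rho_2^2+2\B\rho_1\rho_2=a(\rho_1+\rho_2)^2-D(\gam_2\rho_1-\gam_1\rho_2)^2 .
\]
Moreover,
\begin{equation}\label{variance}
(\rho_1+\rho_2)^2=n_1|\varphi_1|^4+n_2|\varphi_2|^4-n_1n_2\big(|\varphi_1|^2-|\varphi_2|^2\big)^2 .
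\end{equation}
Therefore
\[
F(u_1,u_2)=n_1E_a(\varphi_1)+n_2E_a(\varphi_2)+\frac{a\,n_1n_2}2\int\big(|\varphi_1|^2-|\varphi_2|^2\big)^2+\frac D2\int(\gam_2\rho_1-\gam_1\rho_2)^2\ \ge\ e(a).
\]
Equality requires $\gam_2\rho_1=\gam_1\rho_2$, which upon integration gives $n_j=\gam_j>0$. Hence equality holds exactly for the pairs in the statement. Such pairs exist by Lemma \ref{exist}, with $\varphi_1=\varphi_2$. \qed

\begin{rem}\label{sharp}
Suppose that $\B\le\max\{a_1,a_2\}$, and say $a_2\le a_1<a^*$. Then $a_1\rho_1^2+a_2\rho_2^2+2\B\rho_1\rho_2\le a_1(\rho_1+\rho_2)^2$, so \eqref{variance} gives $F\ge e(a_1)$. If $\varphi$ minimizes $e(a_1)$, then $(\varphi,0)$ minimizes \eqref{problem}. Thus one component of a minimizer may vanish identically in this range.
\end{rem}

\section{Limiting Behavior of Minimizers as $a\nearrow a^*$}

This section gives a pointwise comparison of a rescaled minimizer with $w$. Let $u$ be any minimizer of $e(a)$, with multiplier $\mu$. We shall see that $\mu<0$ for $a$ close to $a^*$, and we then set
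\begin{equation}\label{rescale}
\eps:=(-\mu)^{-1/2},\qquad v(x):=\sqrt a\,\eps\,e^{i\theta}u(\eps x),
\end{equation}
where $\theta\in\R$ is chosen so that $\int vw\ge0$. Constants $c,C>0$ depend only on $\Lambda$ and $\Om$. All limits are taken as $a\nearrow a^*$ and are uniform in the choice of $u$.

\begin{thm}\label{pointwise}
For $a$ close to $a^*$ we have $\eps\le C(a^*-a)^{1/4}$ and
\begin{equation}\label{pointest}
|v(x)-w(x)|\le C\big(\delta+\eps^4|x|^3\big)w(x)\qquad\hbox{for all }x\in\R^2,
\end{equation}
where $\delta:=\|v-w\|_\infty+\eps^4\to0$.
\end{thm}

\subsection{Blow-up analysis}

\begin{lem}\label{blowup}
For $a$ close to $a^*$ we have $\mu<0$ and $c(a^*-a)^{1/4}\le\eps\le C(a^*-a)^{1/4}$. Moreover, $v\to w$ in $L^p(\R^2)$ for all $2\le p<\infty$.
\end{lem}

\noindent{\bf Proof.} Let $\eta:=a^*-a$, $N:=\int|u|^4$ and $X:=\int|x|^2|u|^2$. The real function $\tau w(\tau x)/\sqrt{a^*}$ has energy $\eta\tau^2/a^*+C\tau^{-2}$. Taking $\tau=\eta^{-1/4}$ and using \eqref{coercive}, we get
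\[
\frac\eta2N+\sigma X\le e(a)\le C\eta^{1/2}.
\]
At least half of the mass of $u$ lies in the disc $|x|^2\le2X$, so $\frac14\le2\pi XN$ by the Cauchy--Schwarz inequality. Hence $c\eta^{-1/2}\le N\le C\eta^{-1/2}$. Since $-\mu=\frac a2N-e(a)$, the assertions on $\mu$ and $\eps$ follow.

By \eqref{EL}, the function $v$ solves
\begin{equation}\label{eqv}
Hv=|v|^2v,\qquad H:=-(\nabla-i\eps^2A)^2+\eps^4V_\Om+1=-\Delta+i\eps^2\Om\,x^\perp\cdot\nabla+\eps^4V+1 .
\end{equation}
It also satisfies
\[
\|v\|_2^2=a,\qquad \int|x|^2|v|^2=a\eps^{-2}X\le C,\qquad \|v\|_4^4=a^2\eps^2N=2a\big(1+\eps^2e(a)\big)\to2a^* .
\]
Testing \eqref{eqv} with $\bar v$ gives $\|(\nabla-i\eps^2A)v\|_2^2\le\|v\|_4^4-\|v\|_2^2\to a^*$. As $\|\eps^2Av\|_2\to0$, we obtain $\limsup\|\nabla v\|_2^2\le a^*$. In particular, $v$ is bounded in $\h$.

Every sequence of such functions therefore has a subsequence which converges to some $v_0$, weakly in $\h$ and strongly in $L^p$ for $2\le p<\infty$. By the above and \eqref{center},
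\[
\|v_0\|_2^2=a^*,\qquad\|v_0\|_4^4=2a^*,\qquad\|\nabla v_0\|_2^2\le a^*,\qquad\int x|v_0|^2=0,\qquad\int v_0w\ge0 .
\]
The first three relations force equality in (F1), so $v_0=c_0w(\lambda(\cdot-x_0))$. The first two then give $|c_0|=\lambda=1$, the fourth gives $x_0=0$, and the fifth gives $c_0=1$. Thus $v_0=w$. \qed

\subsection{Proof of Theorem \ref{pointwise}}

Let $z:=v-w$. Since $w$ is radial, $Hw=w^3+\eps^4Vw$, and hence $Hz=|v|^2v-w^3-\eps^4Vw$. We have
\[
\big||v|^2v-w^3\big|\le(w+|z|)^3-w^3\le5w^2|z|+5|z|^3,
\]
so Kato's inequality (F3) yields
\begin{equation}\label{kato}
(-\Delta+1)|z|\le f:=5w^2|z|+5|z|^3+\eps^4Vw .
\end{equation}
By Lemma \ref{blowup}, $\|f\|_2\to0$. The weak maximum principle in $H^1(\R^2)$ gives $|z|\le(-\Delta+1)^{-1}f$. Since $H^2(\R^2)\subset L^\infty(\R^2)$, it follows that $\|z\|_\infty\le C\|f\|_2$, and so $\delta\to0$. This already proves \eqref{pointest} for $r:=|x|\le2$.

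For $r\ge2$ we use the barrier
\[
\psi:=K\Big[\delta\big(r^{-1/2}-r^{-1}\big)+\eps^4r^{5/2}\Big]e^{-r}>0 .
\]
From $(-\Delta+1)(r^se^{-r})=\big((2s+1)r^{s-1}-s^2r^{s-2}\big)e^{-r}$ and (F2) we find, for $r\ge2$,
\begin{align*}
(-\Delta+1)\psi&\ge K\Big[\tfrac34\delta r^{-2}+\eps^4r^{3/2}\Big]e^{-r},\\
5\delta w^2+\eps^4Vw&\le C_0\Big[\delta r^{-2}+\eps^4r^{3/2}\Big]e^{-r}.
\end{align*}
Fix $K\ge4C_0$, independent of $a$, so large that $\psi\ge\delta$ at $r=2$. Since $\psi\le2K\delta r^{5/2}e^{-r}$, we have $5\psi^3\le\frac12K\delta r^{-2}e^{-r}$ for all $r\ge2$ once $\delta$ is small. Consequently
\[
(-\Delta+1)\psi\ge5\delta w^2+5\psi^3+\eps^4Vw,
\]
and subtraction from \eqref{kato} gives
\[
(-\Delta+1)(|z|-\psi)\le5\big(|z|^3-\psi^3\big)\quad\hbox{in }\{r>2\}.
\]
We test this inequality with $g:=(|z|-\psi)_+\in H^1_0(\{r>2\})$. Where $g>0$ we have $|z|^3-\psi^3\le3\delta^2g$. Hence $\|g\|_2^2\le15\delta^2\|g\|_2^2$, so that $g=0$ for small $\delta$. Therefore
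\[
|z|\le\psi\le K\big(\delta+\eps^4r^3\big)r^{-1/2}e^{-r}\qquad\hbox{for }r\ge2,
\]
and \eqref{pointest} follows from (F2). \qed

\section{Uniqueness of Minimizers for $\Lambda=1$}

In this section $\Lambda=1$, so that $V_\Om=\sigma|x|^2$. We determine all minimizers of $e(a)$, with no assumption that $a$ is close to $a^*$.

\begin{thm}\label{unique}
Let $\Lambda=1$ and $0<a<a^*$. There is a positive radial function $Q$ such that the minimizers of $e(a)$ are exactly the functions $e^{i\theta}Q$, $\theta\in\R$.
\end{thm}

\subsection{A convex lower bound for the energy}

We start with the inequality of \cite{E,WZ}.

\begin{lem}\label{rearr}
Let $u\in\h$, $\|u\|_2=1$ and $q:=|u|^*$. Then
\begin{equation}\label{erdos}
\int|\nabla_Au|^2\ge\Om+\int\Big(|\nabla q|-\frac\Om2|x|q\Big)_+^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} For a Borel function $k:[0,\infty)\to[0,1]$ put
\[
\Phi(t):=\int_0^t\sqrt{1-k(\tau)^2}\,d\tau,\qquad\Psi(t):=\int_0^t2\tau\,k(\tau)\,d\tau .
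\]
We first claim that, for all $u\in\h$,
\begin{equation}\label{split}
\int|\nabla_Au|^2\ge\int\big|\nabla\Phi(|u|)\big|^2+\Om\int\Psi(|u|).
\end{equation}
Since $|\Phi(t)-\Phi(t')|\le|t-t'|$ and $|\Psi(t)-\Psi(t')|\le|t^2-t'^2|$, the right side is lower semicontinuous on $\h$. By density we may thus assume that $u\in C_c^\infty$. Let $f:=|u|$. On the open set $\{f>0\}$ the field $Y:=\im(\nabla u/u)-A$ is smooth, and
\[
\curl Y=-\Om,\qquad|\nabla_Au|^2=|\nabla f|^2+f^2|Y|^2 .
\]
If $k$ vanishes near $0$, then $\Psi(f)$ is a Lipschitz function with compact support in $\{f>0\}$. The identity $\int\curl(\Psi(f)Y)=0$ then gives
\[
\Om\int\Psi(f)\le\int_{\{f>0\}}2fk(f)|\nabla f||Y|\le\int_{\{f>0\}}\Big(k(f)^2|\nabla f|^2+f^2|Y|^2\Big).
\]
By monotone convergence this holds for every $k$. Adding $\int|\nabla\Phi(f)|^2=\int(1-k(f)^2)|\nabla f|^2$ proves \eqref{split}.

Now write $p:=|\nabla q|$ and $s:=\frac\Om2|x|q$. Both belong to $L^2$ by (F4). Since $q$ is radial and nonincreasing, integration by parts gives
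\begin{equation}\label{parts}
\Om\int\Psi(q)=-\frac\Om2\int x\cdot\nabla\Psi(q)=\int2k(q)\,ps,\qquad\hbox{and for $k\equiv1$,}\qquad\Om=\int2ps .
\end{equation}
As $\Phi$ is nondecreasing, $\Phi(|u|)^*=\Phi(q)$. Hence \eqref{split}, (F4) and \eqref{parts} imply
\begin{equation}\label{anyk}
\int|\nabla_Au|^2\ge\int\Big[\big(1-k(q)^2\big)p^2+2k(q)\,ps\Big].
\end{equation}
It remains to choose $k$. We view $q,p,s$ as functions of $r=|x|$, and let $r(t):=(|\{q>t\}|/\pi)^{1/2}$ for $t>0$. Let $k(t)$ be the value of $\min\{1,s/p\}$ at $r(t)$ if $q$ has a negative derivative there, and let $k(t):=1$ otherwise. This is a Borel function. If $q'(r)<0$, then $r(q(r))=r$. So $k(q)=\min\{1,s/p\}$ a.e.\ on $\{p>0\}$, and the integrand in \eqref{anyk} equals $(p-s)_+^2+2ps$ a.e. Now \eqref{erdos} follows from \eqref{parts}. \qed

\medskip

We next pass to the mass variable. By a \emph{profile} we mean a nonincreasing, locally absolutely continuous function $h:(0,1)\to(0,\infty)$ with $h(1^-)=0$. Given a profile, put $S(m):=\int_0^mdt/h(t)$ and define a radial function $q_h$ by
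\[
q_h(x):=\sqrt{h(m)}\quad\hbox{if }\pi|x|^2=S(m),\qquad q_h(x):=0\quad\hbox{if }\pi|x|^2\ge S(1).
\]
The function $q_h$ is nonincreasing and locally absolutely continuous in $r>0$. Since $dm=2\pi rq_h^2\,dr$, the number $m$ is the mass of $q_h$ in the disc of radius $r$. Conversely, every radial nonincreasing $q\in\h$ with $\|q\|_2=1$ equals $q_h$ for the profile defined by $h\big(\int_{|x|<r}q^2\big):=q(r)^2$. Indeed, $r\mapsto\int_{|x|<r}q^2$ is a $C^1$ diffeomorphism of $\{r>0:q(r)>0\}$ onto $(0,1)$.

The change of variables and the chain rule give $\|q_h\|_2=1$ and
\begin{equation}\label{dictionary}
\int q_h^4=\int_0^1h\,dm,\qquad\int|x|^2q_h^2=\frac1\pi\int_0^1S\,dm,\qquad|\nabla q_h|=\pi|x|\,q_h\,|h'(m)| .
\end{equation}
With $b:=\Om/(2\pi)$, define
\begin{equation}\label{J}
J(h):=\Om+\pi\iint_{0<t<m<1}\frac{\big(|h'(m)|-b\big)_+^2}{h(t)}\,dt\,dm+\frac\sigma\pi\int_0^1\frac{1-t}{h(t)}\,dt-\frac a2\int_0^1h(t)\,dt .
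\end{equation}

\begin{lem}\label{lower}
\begin{enumerate}
\item Let $u\in\h$, $\|u\|_2=1$ and $|u|^*=q_h$. Then the integrals in \eqref{J} are finite and $E_a(u)\ge J(h)$. Equality implies $|u|=q_h$.
\item Let $h$ be a profile such that $|h'|\ge b$ a.e.\ and the integrals in \eqref{J} are finite. Then $q_h\in\h$ and $E_a(q_h)=J(h)$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Let $p:=|\nabla q_h|$ and $s:=\frac\Om2|x|q_h$. By \eqref{dictionary}, $p-s=\pi|x|q_h(|h'|-b)$, and the last three terms of \eqref{J} are
\[
\int(p-s)_+^2,\qquad\sigma\int|x|^2q_h^2,\qquad-\frac a2\int q_h^4 .
\]
Part (1) is thus Lemma \ref{rearr} combined with (F4). In part (2) we have $p\ge s$, so $s$ and $p$ belong to $L^2$. Since a point is removable for $H^1(\R^2)$, it follows that $q_h\in\h$. As $q_h$ is real, $|\nabla_Aq_h|^2=p^2+s^2=(p-s)_+^2+2ps$, and $\int2ps=\Om$ by \eqref{parts}. \qed

\subsection{Proof of Theorem \ref{unique}}

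Let $\varphi_1,\varphi_2$ be any two minimizers of $e(a)$, not necessarily distinct, and write $|\varphi_j|^*=q_{h_j}$. Set $g_j:=(|h_j'|-b)_+$ and $g:=\frac12(g_1+g_2)$, and consider the profile
\[
h(m):=\int_m^1\big(b+g(t)\big)\,dt .
\]
It satisfies $|h'|=b+g\ge b$. Since $|h_j'|\le b+g_j\le b+|h_j'|$ and $h_j(1^-)=0$, we also have
\begin{equation}\label{average}
\frac{h_1+h_2}2\le h\le\frac{h_1+h_2}2+b .
\end{equation}
The function $(\alpha,\tau)\mapsto\alpha^2/\tau$ is convex and nonincreasing in $\tau$ on $\R\times(0,\infty)$. Therefore
\begin{equation}\label{convex}
\frac{g(m)^2}{h(t)}\le\frac12\Big(\frac{g_1(m)^2}{h_1(t)}+\frac{g_2(m)^2}{h_2(t)}\Big),\qquad\frac1{h(t)}\le\frac12\Big(\frac1{h_1(t)}+\frac1{h_2(t)}\Big),
\end{equation}
and the second inequality is strict unless $h(t)=h_1(t)=h_2(t)$. By \eqref{average} and \eqref{convex}, the integrals in $J(h)$ are finite, and Lemma \ref{lower} gives
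\[
e(a)\le E_a(q_h)=J(h)\le\frac{J(h_1)+J(h_2)}2\le\frac{E_a(\varphi_1)+E_a(\varphi_2)}2=e(a).
\]
So equality holds throughout. As $\sigma>0$, this forces $h_1=h_2=h$, and then $|\varphi_1|=|\varphi_2|=q_h$ by Lemma \ref{lower} (1). Thus all minimizers have the same modulus $Q:=q_h$, which is radial and is itself a minimizer.

Since $x^\perp\cdot\nabla Q=0$, equation \eqref{EL} for $Q$ reads $-\Delta Q+(|x|^2-\mu-aQ^2)Q=0$. Hence $Q>0$ by the strong maximum principle. Every minimizer can now be written as $u=Qe^{i\theta}$ with a smooth function $\theta:\R^2\to\R$, and
\[
0=E_a(u)-E_a(Q)=\int Q^2|\nabla\theta|^2-\Om\int Q^2\,x^\perp\cdot\nabla\theta .
\]
The last integral converges absolutely. It vanishes, because $x^\perp\cdot\nabla\theta$ has mean zero on each circle centered at the origin. Therefore $\theta$ is constant. \qed

\section{Nonexistence of Vortices}

We now combine the previous sections. The existence of minimizers is part of Theorem \ref{reduction}. Let $(u_{1\B},u_{2\B})$ be one of them. By the same theorem, $u_{j\B}=\sqrt{\gam_j}\,\varphi_j$ with $\gam_j>0$, where $\varphi_1,\varphi_2$ minimize $e(a)$ and $a=a(\B)\in(0,a^*)$.

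\medskip
\noindent{\bf Proof of Theorem \ref{main} (1).} Theorem \ref{unique} gives $\varphi_j=e^{i\theta_j}Q$ with $Q>0$. Conversely, every pair $(\sqrt{\gam_1}e^{i\theta_1}Q,\sqrt{\gam_2}e^{i\theta_2}Q)$ is a minimizer by Theorem \ref{reduction}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main} (2).} Here constants may also depend on $a_1$ and $a_2$. By Theorem \ref{reduction}, $0<a^*-a\le C(\B^*-\B)$ for $\B$ close to $\B^*$, so Theorem \ref{pointwise} applies to $u=\varphi_j$. Since $\delta\to0$, there is $c>0$ such that, for all $\B$ close to $\B^*$, \eqref{pointest} gives
\[
|v(x)|\ge\tfrac12w(x)>0\qquad\hbox{for }|x|\le c\,\eps^{-4/3}.
\]
By \eqref{rescale}, $u_{j\B}$ has no zero in the disc of radius $c\,\eps^{-1/3}$ centered at the origin. Finally, $\eps\le C(a^*-a)^{1/4}\le C(\B^*-\B)^{1/4}$, so this radius is at least a positive constant times $(\B^*-\B)^{-1/12}$. \qed

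\end{document}
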